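\documentclass[letterpaper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathfrak{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Dp}{\mathcal{D}_{\mathrm{poly}}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\Sh}{\mathrm{Sh}_{\infty}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\obar}{Bar}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\cre}{cr}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{Itheorem}{Theorem}
\renewcommand{\theItheorem}{\Alph{Itheorem}}
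\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Polydifferential operators and the derived center of a singular scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
S. Farr has shown that on a smooth scheme in characteristic zero the sheaf of polydifferential operators is the center of the structure sheaf in the sense of J. Lurie, and that the resulting $\E_2$-structure induces the cup product and the Gerstenhaber bracket. We extend this to singular schemes over any field. Polydifferential operators compute the center of every Cohen--Macaulay scheme $X$ whose diagonal has cohomological dimension $\dim X$. This hypothesis is sharp. It holds if and only if polydifferential operators compute all centralizers, if and only if they compute all higher centers, and, for local complete intersections, if and only if they compute the center itself. We also give a polydifferential model for the center of every equidimensional projective Cohen--Macaulay scheme, and we express the bracket of the center by Gerstenhaber's formula on an arbitrary scheme.
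\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A star product on a smooth variety is a formal deformation of the multiplication of functions whose coefficients are bidifferential operators. Nothing is lost by asking for coefficients of this form. Arbitrary deformations are controlled by the Hochschild complex, and A. Yekutieli \cite{Ye} proved that for a smooth algebra the polydifferential operators form a quasi-isomorphic subcomplex. Unlike the full complex, this subcomplex localizes. It defines a sheaf $\Dp(X)$, which carries M. Gerstenhaber's cup product and bracket and is the target of M. Kontsevich's formality morphism \cite{K}.

One can also approach the Hochschild complex through a universal property. Lurie \cite[Section 5.3]{HA} defines the center of an $\E_1$-algebra as the universal $\E_2$-algebra acting on it. Farr \cite{Fa,Fa2} proposed the center $\Z(\OO_X)$ of the structure sheaf as the Hochschild complex of a possibly singular scheme, and compared it with the classical operations in two cases, both in characteristic zero. The first is the affine case \cite[Theorem B]{Fa}. The second is that of a smooth separated scheme of finite type, where $\Dp(X)$ is a center of $\OO_X$ \cite[Theorem D]{Fa}.

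Two questions remain.
\begin{enumerate}
\item Is the bracket of the center given by Gerstenhaber's formula when $X$ is neither affine nor smooth?
\item The sheaf $\Dp(X)$ is defined on every scheme of finite type. For which $X$ is it a center of $\OO_X$?
\end{enumerate}

\subsection*{What we do}
The answer to the first question is yes. It follows by applying a known bar--cobar construction to sheaves.

Our main concern is the second question. Smoothness turns out to be unnecessary, but it cannot simply be dropped. For example, $\Dp(X)$ is a center for the cusp $y^2=x^3$ and is not one for the node $xy=0$. For the cone $xy=z^2$ it is a center exactly in characteristic $2$.

The relevant condition was introduced for varieties by D. Ben-Zvi and T. Nevins \cite{BZN} in their study of $\mathcal D$-modules. We call a scheme $X$ of finite type \textbf{very good} if it is Cohen--Macaulay and, for every connected affine open $\Spec A$,
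\[
H^q_I(A\otimes A)=0\quad\text{for } q>\dim A,\qquad\text{where } I=\ker(A\otimes A\to A).
\]
Every Cohen--Macaulay scheme that is universally homeomorphic to a smooth scheme is very good.

We first show that polydifferential operators always compute Hochschild cohomology with injective coefficients. On a very good scheme they are exact functors of the coefficients, and this gives sufficiency. Necessity is harder, because the Hochschild complex mixes operators of all arities, and their defects might cancel. We give three arguments that rule this out, one for centralizers, one for higher centers, and one for the center of a local complete intersection.

\subsection*{Overview and main results}
In Section \ref{sec2} we construct the comparison map $\kappa\colon\Dp(X)\to\Z(\OO_X)$. We say that $\Dp(X)$ \textbf{is a center} if $\kappa$ is an equivalence, and we use the same language for centralizers.

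\begin{Itheorem}[Proposition \ref{brace}, Corollary \ref{godement}]\label{A}
For every $\kk$-scheme $X$, the center $\Z(\OO_X)$ is equivalent to the sheaf of local Hochschild cochains of the Godement resolution of $\OO_X$. Its product and bracket correspond to the cup product and the Gerstenhaber bracket. If $X$ is of finite type, then $\kappa\colon\Dp(X)\to\Z(\OO_X)$ is a morphism of Gerstenhaber algebras.
\end{Itheorem}

Sections \ref{sec3} and \ref{sec4} prove our main result. Recall that the $\E_n$-center of a commutative algebra $A$ is computed by the higher Hochschild complex $C^{S^n}(A,A)$ \cite[Section 6]{GTZ}.

\begin{Itheorem}[Theorems \ref{suff}, \ref{centralizers}, \ref{higher} and \ref{lci}]\label{B}
Let $X$ be a scheme of finite type over an arbitrary field. The following are equivalent.
\begin{enumerate}
\item $X$ is very good.
\item For every quasi-coherent commutative $\OO_X$-algebra $\cB$, the polydifferential operators with values in $\cB$ form a centralizer of $\OO_X\to\cB$.
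\item For every affine open $\Spec A$ and every $n\geq1$, the inclusion of the polydifferential operators into $C^{S^n}(A,A)$ is a quasi-isomorphism.
\end{enumerate}
In characteristic zero it suffices to assume \textup{(3)} for one even $n$. These conditions imply
\begin{enumerate}
\item[(4)] $\Dp(X)$ is a center of $\OO_X$, and the induced Gerstenhaber structure is the classical one.
\end{enumerate}
If $X$ is a local complete intersection, then \textup{(4)} is equivalent to \textup{(1)--(3)}.
\end{Itheorem}

We do not know whether (4) alone implies (1) when $X$ is not a local complete intersection.

A Cohen--Macaulay scheme which is not very good can still be treated with polydifferential operators, provided that one measures their order on a smooth base.

\begin{Itheorem}[Theorem \ref{finiteflat}]\label{C}
Let $\pi\colon X\to T$ be finite and flat, with $T$ smooth and of finite type. Then $\RR\pi_*\Z(\OO_X)$ is equivalent, as a Gerstenhaber algebra, to the sheaf of polydifferential operators on the vector bundle $\pi_*\OO_X$. This applies with $T=\mathbb P^d$ to every projective Cohen--Macaulay scheme of pure dimension $d$.
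\end{Itheorem}

In Section \ref{sec5} we make the criterion explicit in low dimensions.

\begin{Itheorem}[Corollary \ref{lowdim}]\label{D}
Let $\kk$ be algebraically closed. Let $X$ be a local complete intersection curve, or a local complete intersection surface in characteristic zero. Then $\Dp(X)$ is a center if and only if the normalization of $X_{\mathrm{red}}$ is smooth and maps bijectively to $X$.
\end{Itheorem}

\subsection*{Related work}
The bialgebra used in Section \ref{sec2} is due to E. Getzler and J. Jones \cite{GJ} and to Gerstenhaber and A. Voronov \cite{GV}. J. Young \cite{Yo} and P. Safronov \cite{Saf} relate it to $\E_2$-algebras by bar--cobar duality, the latter following ideas of D. Tamarkin. See also \cite{DTT} for the action of the Hochschild complex on the algebra, and \cite{Fa3} for Poisson centers. We claim no originality for this method.

The derived functors of differential operators in one variable were introduced by K. Smith and M. Van den Bergh \cite{SVdB} and studied further in \cite{BZN,Je,Ya,JMMPQ}. Most of Proposition \ref{verygood} is contained in \cite{BZN,Je}, under integrality or grading hypotheses. What is new here, to our knowledge, is that these functors decide when Yekutieli's and Farr's theorems hold for singular schemes.

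\subsection*{Conventions}
The field $\kk$ is arbitrary, and $\otimes$ means $\otimes_\kk$. Schemes need not be reduced or separated. We write $\Sh(X)$ for the derived $\infty$-category of sheaves of $\kk$-vector spaces on $X$. Gerstenhaber algebras are taken in its homotopy category, with the sign convention of \cite[Section 4.2]{Fa}. Koszul signs are abbreviated to $\pm$. A \textbf{2-algebra} is an $\E_1$-algebra in $\E_1$-algebras, or equivalently an $\E_2$-algebra \cite[Theorem 5.1.2.2]{HA}.

For an ideal $\mathfrak a$ of a Noetherian ring $R$, let $\cd(\mathfrak a,R)$ be the largest $q$ with $H^q_{\mathfrak a}(R)\neq0$. We use two standard facts. Above this degree $H^q_{\mathfrak a}$ vanishes on all modules. In this degree it is nonzero on every finitely generated module with full support \cite[Theorem 2.2]{DNT}.

\section{Braces and the center}\label{sec2}

\subsection{Local Hochschild cochains}
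Let $\cA$ be a sheaf of dg algebras on a topological space $X$, and put $\cA^e=\cA\otimes\cA^{\mathrm{op}}$. By \cite[Theorem 5.3.1.30]{HA}, the centralizer of a morphism $\cA\to\cA'$ has underlying complex $\RR\sHom_{\cA^e}(\cA,\cA')$. The centralizer of the identity underlies the center $\Z(\cA)$, which is the final 2-algebra acting on $\cA$. If a 2-algebra $Z$ acts on $\cA$, then the map of complexes $Z\to\Z(\cA)$ is adjoint to the bimodule map $Z\otimes\cA\to\cA$. An exposition can be found in \cite[Chapter 3]{Fa}.

Let $\obar\cA=\bigoplus_{p\geq0}\cA[1]^{\otimes p}$ be the bar coalgebra. For a bimodule $\cM$, the \textbf{local Hochschild cochains} form the complex of sheaves
\[
\cC(\cA,\cM)=\sHom_{\cA^e}(\cA\otimes\obar\cA\otimes\cA,\ \cM).
\]
The first argument is the bar resolution of $\cA$, so there is a canonical map
\[
\kappa\colon\cC(\cA,\cM)\to\RR\sHom_{\cA^e}(\cA,\cM).
\]
We use the same letter for its restrictions. A \textbf{brace subalgebra} of $\cC(\cA,\cA)$ is a subcomplex closed under the cup product and the braces $b\{b_1,\dots,b_n\}$ of \cite{GV}.

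\subsection{The bracket of the center}

\begin{proposition}\label{brace}
A brace subalgebra $\cB\subseteq\cC(\cA,\cA)$ has a non-unital $\E_2$-algebra structure for which $\kappa\colon\cB\to\Z(\cA)$ is a morphism of $\E_2$-algebras. Its product and bracket are the cup product and the Gerstenhaber bracket.
\end{proposition}

\begin{proof}
Let $\Omega$ be the cobar construction on sheaves of conilpotent dg coalgebras. There is a natural map of dg algebras
\[
q\colon\Omega(C\otimes C')\to\Omega C\otimes\Omega C'
\]
which is the identity on $\Omega C$ and $\Omega C'$ and kills $s^{-1}(c\otimes c')$ for $c\in\bar C$, $c'\in\bar C'$. It is a quasi-isomorphism. To see this, pass to stalks and filter by the coradical filtrations. Then filter each weight by the number of letters from $\bar C$ and $\bar C'$. This reduces us to trivial comultiplications, where $q$ is the Koszul resolution of a tensor product of two free algebras. The maps $q$ make $\Omega$ oplax symmetric monoidal. Hence $\Omega$ is symmetric monoidal as a functor to $\E_1$-algebras in $\Sh(X)$.

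Put $C=\obar\cA$ and $H=\obar\cB$. The counit gives quasi-isomorphisms $\Omega C\to\cA_+$ and $\Omega H\to\cB_+$, where $+$ means adjoining a unit. Define a coalgebra map $H\otimes C\to C$ whose projection to $\cA[1]$ has the nonzero components
\[
1\otimes[a]\mapsto a,\qquad [b]\otimes[a_1|\cdots|a_n]\mapsto \pm b(a_1,\dots,a_n)\quad(n\geq0).
\]
Define $H\otimes H\to H$ in the same way, with braces in place of evaluation. Then $H$ is a dg bialgebra \cite{GJ,GV} and $C$ is a module over it. Associativity of the action is the definition of the braces. Its compatibility with differentials is the definition of the Hochschild differential and the cup product.

Applying $\Omega$, we obtain an augmented 2-algebra $\cB_+$ acting on $\cA_+\cong\cA\times\kk$. The 2-algebra $\Z(\cA)\times\Z(\kk)$ also acts on $\cA\times\kk$. It is the center, because the diagonal bimodule splits along the two central idempotents. Thus we have maps of 2-algebras
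\[
\cB_+\to\Z(\cA_+)\simeq\Z(\cA)\times\Z(\kk)\to\Z(\cA).
\]

We identify the composite on $\cB$. The action is the zig-zag
\[
\Omega H\otimes\Omega C\xleftarrow{\ q\ }\Omega(H\otimes C)\to\Omega C
\]
of algebras under $\Omega C$. The twisted tensor product $\Omega C\otimes C\otimes\Omega C$ resolves the bimodule $\Omega C$. Since $[b]$ is primitive in $H$, the formula
\[
b\otimes(u\otimes c\otimes v)\mapsto\pm\, u\cdot s^{-1}([b]\otimes c)\cdot v
\]
defines a chain map of bimodules $\cB\otimes(\Omega C\otimes C\otimes\Omega C)\to\Omega(H\otimes C)$. Its composite with $q$ is the tensor product of the augmentation of the resolution with the section $b\mapsto s^{-1}[b]$ of the counit. Its composite with $\Omega(H\otimes C)\to\Omega C\to\cA$ is the evaluation $\pm u\,b(c)\,v$. So the map on $\cB$ is $\kappa$.

The product on $\cB$ is the cup product by construction. For the bracket we use the Eckmann--Hilton description in \cite[Section 4.1]{Fa}. Let $Z$ be a 2-algebra with outer multiplication $m\colon Z\otimes Z\to Z$, and let $i_1,i_2\colon Z\to Z\otimes Z$ be the two inclusions. The half twist is obtained by applying $m$ to the interchange homotopy between $i_1(b)i_2(b')$ and $\pm i_2(b')i_1(b)$. The bracket is the sum of the half twist and its transpose.

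In our model $Z\otimes Z$ is $\Omega(H\otimes H)$, and $i_1,i_2$ are strict sections of $m$. The element $\pm s^{-1}([b]\otimes[b'])$ is a homotopy between the two products. It is killed by $q$, so it represents the interchange homotopy. Its image under $m$ is
\[
\pm s^{-1}\bigl([b|b']\pm[b'|b]\pm[b\{b'\}]\bigr),
\]
which the counit sends to $\pm b\{b'\}$. The half twist is therefore Gerstenhaber's homotopy for the commutativity of the cup product. Adding its transpose gives the Gerstenhaber bracket.
\end{proof}

Now let $X$ be any $\kk$-scheme. Let $\OO_X\to\cG$ be the Godement resolution, which is a sheaf of dg algebras under the Alexander--Whitney product.

\begin{corollary}\label{godement}
The map $\kappa\colon\cC(\cG,\cG)\to\Z(\cG)\simeq\Z(\OO_X)$ is an equivalence, and it respects products and brackets.
\end{corollary}

\begin{proof}
Filter the bar resolution by length. The quotients are the induced bimodules $\cG^e\otimes\cG[1]^{\otimes p}$. Over an open set $U$, bimodule maps from such a quotient to $\cG$ form the complex $\Hom_\kk(\cG[1]^{\otimes p}|_U,\cG|_U)$. This computes derived maps, because $\cG|_U$ is a bounded below complex of injective sheaves of vector spaces. The filtration splits as a filtration of graded bimodules. So the resulting tower of Hom complexes has surjective transition maps, and its limit is a homotopy limit. The last assertion is Proposition \ref{brace}.
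\end{proof}

\subsection{Polydifferential operators}
Let $R\to A$ be a finite morphism of finitely generated commutative $\kk$-algebras. For a finite pointed set $S$, put $A_S=A^{\otimes S}$, regarded as an $A$-algebra through the base point. Let $J_S\subseteq A_S$ be generated by the elements $x^{(s)}-x^{(*)}$ for $x\in R$ and $s\in S$, where the superscript indicates the tensor factor.

\begin{definition}
For an $A$-module $M$, put
\[
C^S(A,M)=\Hom_A(A_S,M),\qquad D_R^S(A,M)=\colim_r\Hom_A(A_S/J_S^r,M).
\]
Elements of $D_R^S(A,M)$ are \textbf{polydifferential operators over} $R$. We omit $R$ when $R=A$, which is the case everywhere except in the proof of Theorem \ref{C}.
\end{definition}

For $S=[p]=\{*,1,\dots,p\}$ we write $C^p$ and $D^p$. Then $C^p(A,M)=\Hom_\kk(A^{\otimes p},M)$, and $D^p_R(A,M)$ consists of the maps that are differential operators over $R$ of bounded order in each variable. Both constructions are contravariant in $S$. A pointed simplicial set $Y$ which is finite in each degree therefore gives complexes $D_R^Y(A,M)\subseteq C^Y(A,M)$. We take $S^n=\Delta^n/\partial\Delta^n$. The circle gives the Hochschild complex $C^\bullet(A,M)$, with differential $\delta$, and its subcomplex $D_R^\bullet(A,M)$.

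Let $\pi\colon X\to T$ be a finite morphism of schemes of finite type. Put $\cA=\pi_*\OO_X$, and let $\cM$ be a quasi-coherent $\cA$-module. The modules $A_S/J_S^r$ are finite over $A$ and commute with localization on $T$. So the $D^p_R$ glue to quasi-coherent sheaves, which form a subcomplex $\Dp(\pi;\cM)\subseteq\cC(\cA,\cM)$. For $\cM=\cA$ this is a brace subalgebra $\Dp(\pi)$, since composites of differential operators are differential operators. When $\pi$ is the identity we write $\Dp(X;\cM)$ and $\Dp(X)$. Proposition \ref{brace} applies to $\Dp(X)$, which completes the proof of Theorem \ref{A}.

The next lemma is a variant of \cite[Theorem C]{Fa}.

\begin{lemma}\label{local}
Let $U=\Spec R\subseteq T$ be open, $A=\cA(U)$ and $M=\cM(U)$. The functor $\RR\Gamma(U,-)$ induces an equivalence
\[
\RR\Hom_{\cA^e|_U}(\cA|_U,\cM|_U)\simeq\RR\Hom_{A^e}(A,M)\simeq C^\bullet(A,M).
\]
Consequently $\kappa$ is an equivalence on $\Dp(\pi;\cM)$ if and only if $D_R^\bullet(A,M)\to C^\bullet(A,M)$ is a quasi-isomorphism for all such $U$.
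\end{lemma}

\begin{proof}
For $t\in U$ the stalk $\cA_t$ is a localization of $A$. Hence $\cA_t^e\otimes^{\mathbb L}_{A^e}A=\cA_t\otimes_A\cA_t=\cA_t$, so the bimodule $\cA|_U$ is induced from the $A^e$-module $A$. The equivalence follows by adjunction from $\RR\Gamma(U,\cM)=M$. The terms of $\Dp(\pi;\cM)$ are quasi-coherent, so its derived sections over $U$ are $D_R^\bullet(A,M)$. Under these identifications $\kappa$ is the inclusion.
\end{proof}

\section{The polydifferential complex as a center}\label{sec3}

In this section we prove the following theorem and deduce Theorem \ref{C} by the same method.

\begin{theorem}\label{suff}
A very good scheme satisfies conditions \textup{(2)}, \textup{(3)} and \textup{(4)} of Theorem \ref{B}.
\end{theorem}

\subsection{Injective coefficients}
Our first step needs no hypothesis on the singularities. It adapts D. Quillen's argument \cite{Q} on the powers of a connected simplicial ideal.

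\begin{proposition}\label{injective}
Suppose that $Y$ has one vertex and that $E$ is an injective $A$-module. Then $D_R^Y(A,E)\to C^Y(A,E)$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
Choose generators $x_1,\dots,x_N$ of $R$. Let $V_S$ be the free $A$-module on symbols $h_{i,s}$ with $1\leq i\leq N$ and $s\in S\smallsetminus\{*\}$. Let $\Pi_S=\Sym_AV_S$, with augmentation ideal $\fn_S$. Sending $h_{i,s}$ to $x_i^{(s)}-x_i^{(*)}$ gives a map $\Pi_S\to A_S$, natural in $S$, with $\fn_SA_S=J_S$.

For a $\Pi_S$-module $W$, let $B_S(W)$ be the bar construction, with terms $A_S\otimes_A\Pi_S^{\otimes_Aq}\otimes_AW$. If $W$ is free over $A$, it computes $\Tor^{\Pi_S}(A_S,W)$. Evaluating on $Y$ and totalizing gives maps
\[
A_Y\xleftarrow{\ \simeq\ }B_Y(\Pi_Y)\xrightarrow{\ \alpha_r\ }B_Y(\Pi_Y/\fn_Y^r)\xrightarrow{\ \beta_r\ }A_Y/J_Y^r .
\]
It suffices to show that $\alpha_r$ and $\beta_r$ become quasi-isomorphisms after we apply $\colim_r\Hom_A(-,E)$.

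The simplicial module $V_Y$ vanishes in degree $0$. By d\'ecalage \cite[I.4.3.2]{Il}, $\Sym^jV_Y$ has no homology below degree $j$. So $\fn_Y^r$ has none below degree $r$. All factors in $B_Y(\fn_Y^r)$ are degreewise free over $A$, so the same is true of $B_Y(\fn_Y^r)=\ker\alpha_r$ by the Eilenberg--Zilber theorem. This settles the surjections $\alpha_r$.

For $\beta_r$ we may fix a simplicial degree $S$ of $Y$, since the double complexes lie in the first quadrant. We have
\begin{align*}
\colim_r\Hom_A\bigl(\Tor_q^{\Pi_S}(A_S,\Pi_S/\fn_S^r),E\bigr)
&=\colim_r\Ext^q_{\Pi_S}\bigl(\Pi_S/\fn_S^r,C^S(A,E)\bigr)\\
&=H^q_{J_S}\bigl(C^S(A,E)\bigr).
\end{align*}
The $A_S$-module $C^S(A,E)$ is injective. So this group is $D_R^S(A,E)$ for $q=0$ and zero for $q>0$.
\end{proof}

\begin{corollary}\label{resolve}
Suppose that $Y$ has one vertex, and let $M\to E^\bullet$ be an injective resolution. Then $D_R^Y(A,M)\to C^Y(A,M)$ is a quasi-isomorphism if and only if $D_R^Y(A,M)\to\operatorname{Tot}D_R^Y(A,E^\bullet)$ is one. In particular this holds if all the functors $D_R^S(A,-)$ are exact.
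\end{corollary}

\begin{proof}
Both $\operatorname{Tot}D_R^Y(A,E^\bullet)$ and $C^Y(A,M)$ map quasi-isomorphically to $\operatorname{Tot}C^Y(A,E^\bullet)$. For the first this is Proposition \ref{injective}. For the second it is the exactness of $C^S(A,-)$.
\end{proof}

\subsection{Very good schemes}
Let $I=\ker(A\otimes A\to A)$, and let $P^r=(A\otimes A)/I^{r+1}$, regarded as an $A$-module through the first factor. The functor $\Hom_\kk(A,-)$ is exact and takes injective $A$-modules to injective $A\otimes A$-modules. The derived functors of $D^1(A,-)$ are therefore, as in \cite{SVdB},
\[
R^qD^1(A,M)=\colim_r\Ext^q_A(P^r,M)=H^q_I(\Hom_\kk(A,M)).
\]

\begin{proposition}\label{verygood}
The following are equivalent.
\begin{enumerate}
\item[(a)] $\Spec A$ is very good.
\item[(b)] $R^qD^1(A,A)=0$ for all $q>0$.
\item[(c)] $D^1(A,-)$ is exact.
\item[(d)] For every $r$ there is $s\geq r$ such that $P^s\to P^r$ factors through a finite free module.
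\item[(e)] $D^S(A,-)$ is exact for every $S$.
\end{enumerate}
\end{proposition}

\begin{proof}
The functors $R^qD^1(A,-)$ commute with direct sums, and they vanish when $q$ exceeds the number of generators of $I$. Taking syzygies shows that (b) implies (c), and the converse is clear. If (c) holds, we can lift the universal operator $A\to P^r$ along a finite free cover of $P^r$, which gives (d). Condition (d) implies (e), because
\[
D^p(A,M)=\colim_r\Hom_A\bigl((P^r)^{\otimes_Ap},M\bigr)
\]
and a map that factors through a free module lifts along any surjection. Finally, (e) contains (c).

It remains to compare (a) and (b). Both are Zariski local and insensitive to field extension. So assume that $\kk$ is algebraically closed and $\Spec A$ is connected.

We show that (b) forces $A$ to be Cohen--Macaulay. Let $\fm$ be a maximal ideal of height $d$, and let $t$ be the depth of $A_\fm$. After localizing, there is a regular sequence $x_1,\dots,x_t$ such that $\kk=A/\fm$ embeds in $N=A/(x_1,\dots,x_t)$. Put $F^q(-)=H^q_I(\Hom_\kk(-,A))$. By (b) and the long exact sequences, $F^q(N)=0$ for $q>t$.

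By Krull's intersection theorem, $\kk$ still embeds in $L=N/\fm^nN$ for large $n$. The ideal $1\otimes\fm$ acts nilpotently on $\Hom_\kk(L,A)=A\otimes L^*$. Hence $F^d(L)=H^d_\fm(A)\otimes L^*$, and likewise $F^d(\kk)=H^d_\fm(A)\neq0$. The composite $F^d(L)\to F^d(N)\to F^d(\kk)$ is thus surjective. It follows that $F^d(N)\neq0$, so $d\leq t$.

We may now assume that $A$ is Cohen--Macaulay, of pure dimension $d$. Choose a Noether normalization $R=\kk[t_1,\dots,t_d]\subseteq A$. Then $A$ and $\omega=\Hom_R(A,R)$ are finite projective $R$-modules. With $h_i=1\otimes t_i-t_i\otimes1$ we have $A\otimes R=A[h_1,\dots,h_d]$. The quotients $A[h]/(h)^r$ are free over $A$, so
\[
\RR\Gamma_{(h)}\Hom_A(A[h],A)\simeq\bigl(\RR\Gamma_{(h)}A[h]\bigr)[d].
\]
Indeed, both sides are the module of inverse polynomials, placed in degree $0$. Tensor over the second factor $R$ with $\omega$, and use $\Hom_\kk(R,A)\otimes_R\omega=\Hom_\kk(A,A)$. Since the $h_i$ lie in $I$, applying $\RR\Gamma_I$ then gives
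\[
R^qD^1(A,A)\cong H^{q+d}_I(A\otimes\omega).
\]
The $A\otimes A$-module $A\otimes\omega$ is finitely generated and has full support. So (b) holds if and only if $\cd(I,A\otimes A)\leq d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{suff}]
Let $\Spec A\subseteq X$ be open. By Proposition \ref{verygood} and Corollary \ref{resolve}, the map $D^{S^n}(A,M)\to C^{S^n}(A,M)$ is a quasi-isomorphism for all $M$ and all $n\geq1$. This includes (3). The case $n=1$ and Lemma \ref{local} give (2), and they show that $\Dp(X)$ is a center. The statement about Gerstenhaber structures is Proposition \ref{brace}.
\end{proof}

\subsection{Finite flat covers of smooth schemes}

\begin{theorem}\label{finiteflat}
If $\pi\colon X\to T$ is finite and flat and $T$ is smooth of finite type, then $\Dp(\pi)\simeq\RR\pi_*\Z(\OO_X)$ as non-unital $\E_2$-algebras, and hence as Gerstenhaber algebras.
\end{theorem}

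\begin{proof}
Let $\Spec R\subseteq T$ be open, with preimage $\Spec A$. The infinitesimal neighborhoods of the diagonal in $(\Spec R)^S$ are finite and flat over $\Spec R$, because $R$ is smooth. Since $A$ is finite and projective over $R$, it follows that $A_S/J_S^r$ is projective over $A$. So $D_R^S(A,-)$ is exact. By Corollary \ref{resolve} and Lemma \ref{local}, $\kappa\colon\Dp(\pi)\to\Z(\cA)$ is an equivalence, where $\cA=\pi_*\OO_X$.

The functor $\RR\pi_*$ is lax symmetric monoidal. Hence $\RR\pi_*\Z(\OO_X)$ is a 2-algebra acting on $\RR\pi_*\OO_X=\cA$, and it maps to $\Z(\cA)$. On derived sections over $\Spec R$ this map is compatible with the actions of both sides on $A$. By Lemma \ref{local}, applied to $\mathrm{id}_X$ and to $\pi$, these actions identify both sides with $\RR\Hom_{A^e}(A,A)$. So the map is an equivalence, and Proposition \ref{brace} finishes the proof.
\end{proof}

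A projective scheme of pure dimension $d$ has a finite morphism to $\mathbb P^d$, which is flat if the scheme is Cohen--Macaulay. This completes the proof of Theorem \ref{C}.

\section{Necessity of the hypothesis}\label{sec4}

We now prove the remaining implications of Theorem \ref{B}. In each case we verify one of the conditions of Proposition \ref{verygood}.

\subsection{Centralizers}

\begin{theorem}\label{centralizers}
Condition \textup{(2)} of Theorem \ref{B} implies that $X$ is very good.
\end{theorem}

\begin{proof}
Let $\Spec A\subseteq X$ be open. Every $A$-module $M$ extends to a quasi-coherent sheaf $\cM$ on $X$. Applying (2) to the square-zero extension $\OO_X\oplus\cM$ shows that $D^\bullet(A,M)\to C^\bullet(A,M)$ is a quasi-isomorphism.

Let $0\to K\to F\to N\to0$ be an exact sequence of $A$-modules, and let $L^\bullet$ be the image of $D^\bullet(A,F)$ in $D^\bullet(A,N)$. By the five lemma, $L^\bullet\to C^\bullet(A,N)$ is a quasi-isomorphism. Hence $D^\bullet(A,N)/L^\bullet$ is acyclic. It vanishes in degree $0$, so its differential is injective in degree $1$. In other words, an operator $\varphi\in D^1(A,N)$ lifts to $D^1(A,F)$ as soon as $\delta\varphi$ lifts to $D^2(A,F)$.

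We show by induction on $r$ that operators of order at most $r$ lift along all surjections. This is clear for $r=0$. Let $\varphi$ have order at most $r$, where $r\geq1$. The symmetric map
\[
\delta\varphi(a,b)=-\bigl(\varphi(ab)-a\varphi(b)\bigr)+b\varphi(a)
\]
has order at most $r-1$ in each variable. It therefore factors through $P^{r-1}\otimes_AP^{r-1}$. By induction the universal operator $A\to P^{r-1}$ lifts to a free cover, so some $P^s\to P^{r-1}$ factors through a free module. The same is then true of $P^s\otimes_AP^s\to P^{r-1}\otimes_AP^{r-1}$. Thus $\delta\varphi$ lifts, and so does $\varphi$. This proves that $D^1(A,-)$ is exact.
\end{proof}

\subsection{Higher centers}

\begin{theorem}\label{higher}
Suppose that $D^{S^n}(A,A)\to C^{S^n}(A,A)$ is a quasi-isomorphism for infinitely many even $n$, or for one even $n\geq2$ if $\kk$ has characteristic zero. Then $\Spec A$ is very good.
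\end{theorem}

Here the coefficients are fixed. Instead we pass from even spheres to the sphere $S^0$, which governs operators in one variable. We use T. Pirashvili's approach to the Hodge decomposition \cite{P2}.

We work in the abelian category of contravariant functors from finite pointed sets to vector spaces. For a pointed simplicial set $Y$, let $\Gamma_Y$ be the complex of functors whose value on $[m]$ is the chain complex of $Y^m$. If $Y$ is finite in each degree, the terms of $\Gamma_Y$ are representable, and $\RR\Hom(\Gamma_Y,F)=F(Y)$.

The space $\Gamma_{S^0}([m])=(\kk\langle*\rangle\oplus\kk\langle1\rangle)^{\otimes m}$ has a basis indexed by the subsets $T\subseteq\{1,\dots,m\}$. The element $e_T$ has the factor $\langle1\rangle-\langle*\rangle$ at the places in $T$, and $\langle*\rangle$ elsewhere. A pointed map $f\colon[m']\to[m]$ sends $e_T$ to the sum of the $e_{T'}$ with $f(T')=T$. So the $e_T$ with $|T|\geq j$ span a subfunctor $\Phi^j\subseteq\Gamma_{S^0}$. Put $\Theta^j=\Phi^j/\Phi^{j+1}$.

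For even $n\geq2$ the fundamental class of $S^n$ is primitive and introduces no signs. The K\"unneth formula therefore gives
\begin{equation}\label{kunneth}
H_{nj}(\Gamma_{S^n})\cong\Theta^j,\qquad H_i(\Gamma_{S^n})=0\quad\text{if } n\nmid i.
\end{equation}

\begin{lemma}\label{converge}
Let $M$ be an $A$-module and let $F(S)=D^S(A,M)$. Then $\colim_j\Ext^i(\Phi^j,F)=0$ for all $i$.
\end{lemma}

\begin{proof}
For a functor $G$, let $\cre G(m)$ be the quotient of $G([m])$ by the images of the $m$ maps $G([m-1])\to G([m])$ obtained by sending one element to the base point. By \cite{P1}, $G\mapsto\cre G$ is an equivalence with the category of contravariant functors on finite sets and surjections. That category has projective generators $\kk[\mathrm{Surj}(-,m)]$, which represent evaluation at $m$ and vanish on smaller sets. By \cite[Section 8.1]{SS}, subobjects of its finitely generated objects are finitely generated.

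We have $\cre\Phi^j(m)=0$ for $m<j$, and $\Phi^j$ is a subobject of the finitely generated object $\Gamma_{S^0}$. Hence $\cre\Phi^j$ has a resolution by finite sums of generators with $m\geq j$. It follows that $\Ext^i(\Phi^j,-)$ commutes with filtered colimits. It also vanishes on every $G$ such that $\cre G(m)=0$ for all $m\geq j$.

Now $F$ is the union of the subfunctors $F_r(S)=\Hom_A(A_S/J_S^r,M)$. Write $A_{[m]}=(A\oplus I)^{\otimes_Am}$. The summand that contributes to $\cre$ is $I^{\otimes_Am}$, and it lies in $J_{[m]}^m$. So $\cre F_r(m)=0$ for $m\geq r$, and
\[
\colim_j\Ext^i(\Phi^j,F)=\colim_r\colim_j\Ext^i(\Phi^j,F_r)=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{higher}]
Choose an injective resolution $A\to E^\bullet$, and let $Q(S)$ be the cone of $D^S(A,A)\to D^S(A,E^\bullet)$. Then $Q$ is a bounded below complex of functors, with cohomology in positive degrees. By Corollary \ref{resolve}, the hypothesis says that $Q(S^n)$ is acyclic for the given values of $n$. By \eqref{kunneth} there is a first quadrant spectral sequence
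\[
E_2^{i,nj}=\Ext^i(\Theta^j,Q)\ \Longrightarrow\ H^{i+nj}(Q(S^n))=0.
\]
Its differentials go from position $(i,nj)$ to positions $(i+ns+1,n(j-s))$ with $s\geq1$.

We claim that $\Ext^*(\Theta^j,Q)=0$ for all $j$. In characteristic zero, a self-map of $S^n$ of degree $2$ acts on the row $nj$ by $2^j$. These scalars are distinct, so all differentials vanish and the claim follows. In general, suppose that the claim fails. Take the least $j$ for which it fails, and choose $i$ with $\Ext^i(\Theta^j,Q)\neq0$. These choices do not depend on $n$. No nonzero differential leaves this position, by minimality of $j$. If we take $n>i$, none enters it. This is a contradiction.

The functor $\Gamma_{S^0}/\Phi^j$ is an iterated extension of $\Theta^0,\dots,\Theta^{j-1}$. By the claim, the restriction maps
\[
H^i(Q(S^0))=\Ext^i(\Gamma_{S^0},Q)\to\Ext^i(\Phi^j,Q)
\]
are isomorphisms for all $j$. The colimit of their targets is zero, by Lemma \ref{converge} applied to the terms of the bounded below complex $Q$. Hence $Q(S^0)$ is acyclic. This says that $R^qD^1(A,A)=0$ for $q>0$.
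\end{proof}

\begin{remark}
For odd $n$ the functors in \eqref{kunneth} are twisted by signs, and they no longer filter $\Gamma_{S^0}$. This is why the case $n=1$ needs a different argument.
\end{remark}

\subsection{The center of a local complete intersection}
Locally, a complete intersection is a fiber of a flat family with smooth total space. We show that it is very good as soon as this one deformation is bidifferential.

\begin{theorem}\label{lci}
Let $A=R/J$, where $R$ is smooth and $J$ is generated by a regular sequence $f_1,\dots,f_c$. Suppose that $D^\bullet(A,A)\to C^\bullet(A,A)$ is surjective on $H^2$ and injective on $H^3$. Then $\Spec A$ is very good. In particular, a local complete intersection $X$ for which $\Dp(X)$ is a center is very good.
\end{theorem}

\begin{lemma}\label{section}
Under these hypotheses, each projection $R/J^{n+1}\to A$ has a $\kk$-linear section which is a differential operator of $R$-modules.
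\end{lemma}

\begin{proof}
The monomials $f^\alpha$ with $|\alpha|=i$ form an $A$-basis of $J^i/J^{i+1}$. So a $\kk$-linear section $\sigma\colon A\to R$ gives a decomposition
\begin{equation}\label{decomp}
R/J^{n+1}=\bigoplus_{|\alpha|\leq n}f^\alpha\sigma(A).
\end{equation}
It also gives cochains $\mu_\alpha\in C^2(A,A)$, independent of $n$, such that
\[
\sigma(a)\sigma(b)\equiv\sum_{|\alpha|\leq n}f^\alpha\sigma(\mu_\alpha(a,b))\pmod{J^{n+1}}.
\]
Here $\mu_0$ is the multiplication of $A$.

We first choose $\sigma$ so that $\mu_\alpha\in D^2(A,A)$ for $|\alpha|\leq n$, using Gerstenhaber's obstruction calculus \cite{G}. Suppose by induction that this holds for $|\alpha|<n$, where $n\geq1$. For $|\alpha|=n$, associativity gives
\[
\delta\mu_\alpha=\sum_{\substack{\beta+\gamma=\alpha\\ \beta,\gamma\neq0}}\mu_\beta\circ(\mu_\gamma\otimes1-1\otimes\mu_\gamma).
\]
The right side is polydifferential. By injectivity on $H^3$, it equals $\delta\nu_\alpha$ for some $\nu_\alpha\in D^2(A,A)$. By surjectivity on $H^2$, we can write
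\[
\mu_\alpha-\nu_\alpha=\nu'_\alpha+\delta g_\alpha,\qquad \nu'_\alpha\in D^2(A,A),\quad g_\alpha\in C^1(A,A).
\]
Replace $\sigma$ by $\sigma-\sum_{|\alpha|=n}f^\alpha\,\sigma\circ g_\alpha$. This leaves the lower cochains unchanged and replaces $\mu_\alpha$ by $\nu_\alpha+\nu'_\alpha$, which completes the induction.

Let $W$ be the space of $\kk$-linear maps $A\to R/J^{n+1}$ whose components in \eqref{decomp} all lie in $D^1(A,A)$. It contains $\sigma$. The matrix entries of multiplication by an element of $R$ on \eqref{decomp} are sums of operators $\mu_\alpha(a,-)$, and these are differential operators. Hence $W$ is an $R\otimes R$-submodule of $\Hom_\kk(A,R/J^{n+1})$.

The powers of $J$ induce a finite filtration of $W$. Its quotients are finite sums of copies of $D^1(A,A)$, with the usual bimodule structure. They are torsion modules for the diagonal ideal of $R\otimes R$, and therefore so is $W$. Thus $\sigma$ is a differential operator.
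\end{proof}

\begin{proof}[Proof of Theorem \ref{lci}]
Let $F\to N$ be a surjection of $A$-modules, and let $\varphi\in D^1(A,N)$. The modules of principal parts of $R$ are projective. So the composite $R\to A\to N$ lifts to a differential operator $\psi\colon R\to F$, say of order at most $n$. Then $\psi(J^{n+1})\subseteq JF=0$, so $\psi$ factors through $R/J^{n+1}$.

Let $\sigma$ be the section from Lemma \ref{section}. The composite $\psi\circ\sigma\colon A\to F$ lifts $\varphi$. It is a differential operator over $R$ between $A$-modules, and hence a differential operator over $A$. So $D^1(A,-)$ is exact. The last assertion of the theorem follows from Lemma \ref{local}.
\end{proof}

This completes the proof of Theorem \ref{B}.

\section{Curves and surfaces}\label{sec5}

For a scheme of finite type and pure dimension $d$, consider the condition
\begin{equation}\label{star}
\cd(I,A\otimes A)\leq d\quad\text{for all affine opens }\Spec A.\tag{$*$}
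\end{equation}
It is invariant under universal homeomorphisms, as in \cite{BZN}. Indeed, if $\Spec B\to\Spec A$ is one, then $B\otimes B$ is a finite $A\otimes A$-module with full support, and $I(B\otimes B)$ cuts out the diagonal as a set. Smooth schemes satisfy \eqref{star}. So a Cohen--Macaulay scheme that is joined to a smooth scheme by a chain of universal homeomorphisms of schemes of finite type is very good.

Condition \eqref{star} also passes from $A$ to any \'etale $A$-algebra $B$, because the diagonal is open and closed in $\Spec(B\otimes_AB)$.

From now on $\kk$ is algebraically closed. The Mayer--Vietoris argument below is of the kind used for finite quotients by E. Dufresne and J. Jeffries \cite{DJ}. For curves and isolated quotient singularities, compare also the computations of H. Yang \cite{Ya}.

\begin{proposition}\label{topology}
Suppose that $X$ satisfies \eqref{star}, and let $\widetilde X$ be the normalization of $X_{\mathrm{red}}$.
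\begin{enumerate}
\item The morphism $\widetilde X\to X$ is a universal homeomorphism.
\item If $d\geq2$ and $x\in\widetilde X$ is closed, then every connected finite \'etale cover of the punctured spectrum of the henselization $\OO^h_{\widetilde X,x}$ has degree one.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that a closed point of $X$ has two branches. Then an affine \'etale neighborhood $\Spec A$ has two irreducible components $X_1,X_2$ which meet. On the $2d$-dimensional variety $X_1\times X_2$, the ideal $I$ cuts out the nonempty set $X_1\cap X_2$, which has codimension greater than $d$. At a generic point of this set, local cohomology is nonzero in a degree greater than $d$. This contradicts \eqref{star}. So the finite morphism $\widetilde X\to X$ is bijective on closed points, which proves (1). In particular, $\widetilde X$ satisfies \eqref{star}.

Suppose that a cover as in (2) has degree greater than one. Normalize $\OO^h_{\widetilde X,x}$ in it and spread out. We obtain an affine \'etale neighborhood $\Spec A$ of $x$ and a finite $A$-algebra $B$ with a single point $y$ over $x$. The algebra $B$ is normal at $y$, and it is \'etale of degree greater than one over the punctured spectrum of $A_x$.

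Let $(\Lambda,\fm)$ be the local ring of $B\otimes B$ at $(y,y)$. It is normal and excellent of dimension $2d$, so its completion is a domain. The quotient $\Lambda/I\Lambda$ is $(B\otimes_AB)_x$. In its punctured spectrum the diagonal is a nonempty proper subset which is open and closed. Hence $V(I\Lambda)=V(\mathfrak a)\cup V(\mathfrak b)$, where both sets have positive dimension and they meet only in $\fm$. Consider the Mayer--Vietoris sequence
\[
H^{2d-1}_I(\Lambda)\to H^{2d}_\fm(\Lambda)\to H^{2d}_{\mathfrak a}(\Lambda)\oplus H^{2d}_{\mathfrak b}(\Lambda).
\]
The middle term is nonzero. The last term vanishes by the Hartshorne--Lichtenbaum theorem. So the first term is nonzero. Since $2d-1>d$, this contradicts \eqref{star}.
\end{proof}

\begin{corollary}\label{lowdim}
Let $X$ have pure dimension $1$, or pure dimension $2$ with $\kk$ of characteristic zero. Then $X$ is very good if and only if it is Cohen--Macaulay, $\widetilde X$ is smooth, and $\widetilde X\to X$ is bijective. If $X$ is a local complete intersection, this holds if and only if $\Dp(X)$ is a center.
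\end{corollary}

\begin{proof}
The conditions are sufficient by the invariance of \eqref{star}. For necessity, Proposition \ref{topology}(1) gives bijectivity, and normal curves are smooth. For surfaces we use H. Flenner's refinement \cite{Fl} of D. Mumford's criterion. It states that a normal surface in characteristic zero is smooth at $x$ if it satisfies the conclusion of Proposition \ref{topology}(2). The last assertion follows from Theorem \ref{B}.
\end{proof}

In positive characteristic, $\Dp(X)$ can be a center even when $X$ is normal and singular.

\begin{corollary}
Let $X$ be the surface $xy=z^n$, with $n\geq2$. Then $\Dp(X)$ is a center if and only if $\kk$ has characteristic $p>0$ and $n$ is a power of $p$.
\end{corollary}

\begin{proof}
Write $n=qm$, where $m$ is invertible in $\kk$ and $q$ is $1$ or a power of the characteristic. Setting $w=z^q$ gives a universal homeomorphism from $X$ to the surface $xy=w^m$. If $m=1$, that surface is smooth, so $X$ is very good. If $m>1$, it is the quotient of $\mathbb A^2$ by a cyclic group of order $m$ acting freely away from the origin. By Proposition \ref{topology}(2) it fails \eqref{star}, and so does $X$. Since $X$ is a hypersurface, Theorem \ref{B} gives the result.
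\end{proof}

\end{document}
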